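\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=80pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Ad}{\mathsf{Ad}\,}
\newcommand{\Tens}{\mathcal{T}\!ens}
\newcommand{\RMon}{\mathcal{RM}on}
\newcommand{\Cat}{\mathcal{C}at}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
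\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coim}{coim}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Local abelian envelopes as categories of fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Coulembier's theorem that the faithful monoidal functors from a rigid monoidal category $\ba$ to tensor categories are governed by one universal tensor category for each homological kernel, and that these kernels are pairwise incomparable. The universal categories are obtained by inverting morphisms in an explicit monoidal category of diagrams $X^-\to X^0\to X^+$ in $\ba$. Apart from basic properties of tensor categories, the only result we quote for this is the calculus of fractions.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Local abelian envelopes}
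Fix a field $k$. A \emph{rigid monoidal category over $k$} is an essentially small additive $k$-linear monoidal category with $\End(\unit)=k$ whose objects all have left and right duals. The abelian ones are the \emph{tensor categories over $k$}. No braiding or finiteness condition is imposed. Rigid monoidal categories over $k$ with faithful linear monoidal functors form a 2-category $\RMon$, and tensor categories with exact linear monoidal functors (\emph{tensor functors}) form a 2-category $\Tens$. In both, the 2-morphisms are the monoidal natural transformations. Write $U:\Tens\to\RMon$ for the inclusion.

A \emph{weak abelian envelope} of $\ba\in\RMon$ is a functor $\ba\to\bT$ through which $\bT$ represents $\RMon(\ba,U-)$. It need not exist. Coulembier \cite{Co2} discovered that this 2-functor is nevertheless always \emph{multi-representable}, meaning equivalent to a coproduct of representable 2-functors. The objects representing the summands are the \emph{local abelian envelopes} of $\ba$, and $\Spec_U\ba$ is the set which labels them.

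\subsection*{Main result}
The \emph{homological kernel} of a monoidal functor $\theta:\ba\to\bT$ is the subfunctor $\gamma_\theta\subset K^b\ba(-,\unit)$ formed by the morphisms $u:C\to\unit$ in the bounded homotopy category with $H^0(\theta u)=0$. Our aim is a new proof of \cite[Theorem~A]{Co2}, which reads as follows.

\begin{thmA}[Coulembier]
Let $\ba\in\RMon$, and let $\Gamma$ be the set of homological kernels of faithful monoidal functors from $\ba$ to tensor categories over $k$.
\begin{enumerate}
\item There are tensor categories $\bT_\gamma$ over $k$ and faithful monoidal functors $\iota_\gamma:\ba\to\bT_\gamma$, for $\gamma\in\Gamma$, which induce an equivalence of 2-functors $\Tens\to\Cat$
$$\coprod_{\gamma\in\Gamma}\Tens(\bT_\gamma,-)\;\xrightarrow{\sim}\;\RMon(\ba,U-).$$
\item The summand labelled by $\gamma$ corresponds to the functors of homological kernel $\gamma$. Thus these factor through $\bT_\gamma$, and $\Spec_U\ba=\Gamma$. No member of $\Gamma$ is contained in another.
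\item A weak abelian envelope of $\ba$ exists if and only if $|\Gamma|=1$.
\item The sub-2-category $\Tens\subset\RMon$ is multi-reflective: it is full, and $\RMon(\ba,U-)$ is multi-representable for all $\ba$.
\end{enumerate}
\end{thmA}

We work with diagrams $X=(X^-\xrightarrow{\alpha}X^0\xrightarrow{\beta}X^+)$ in $\ba$, where $\beta\alpha$ need not vanish, and with their homology
$$H_\theta X\;=\;\im(\ker\theta\alpha^{\phantom{0}}\!\!\!\!\!\!\!\!\phantom{\theta}\,\to\,\coker\theta\alpha)\Big|_{\ker\theta\beta},$$
by which we mean the image of $\ker\theta\beta$ in $\coker\theta\alpha$. The proof rests on two observations. First, the naive tensor product of such diagrams makes $H_\theta$ monoidal. Second, a condition $H_\theta X=0$ can always be rewritten as $u\in\gamma_\theta$, and a condition $u\notin\gamma_\theta$ as $H_\theta Y=0$, uniformly in $\theta$. The second observation shows in one step that homological kernels are incomparable and that $\gamma_\theta$ determines which morphisms $H_\theta$ inverts. Inverting those morphisms produces $\bT_\gamma$.

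\subsection*{Earlier work}
The proof in \cite{Co2} finds $\bT_\gamma$ inside a category of sheaves. It compares Grothendieck topologies on several sites, and relies on \cite{Co1, CEOP} for the monoidal structure, rigidity and incomparability.

The closest construction to ours is that of Barbieri-Viale, Huber and Prest \cite[\S1]{BHP}, whose relevance is noted in \cite[Remark~5.2.7]{Co2}. They extend multilinear functors to Freyd's free abelian category \cite{Fr} in two stages, obtain a right exact tensor product, and pass to a Serre quotient. In the symmetric case, Barbieri-Viale and Kahn \cite{BK} derive from this a universal rigid abelian category, and Kahn \cite{Ka} locates the local abelian envelopes in the spectrum of the endomorphism ring of its unit. From \cite{BHP} we take the strategy of localising and then transferring properties along a faithful exact functor.

The category of diagrams, its kernels and the functors $H_\theta$ are due to Adelman \cite{Ad}, see also \cite{Po}. Adelman proves that this category is a model of Freyd's, but we will need neither its universal property nor the fact that it is abelian. Our tensor product is the self-dual extension of the formula used for $X^-=0$ in \cite[\S4.2]{Co2} and \cite{BHP}. We ask for no exactness before localising, and coherence is inherited directly from $\ba$. The use of duals to reduce to morphisms into $\unit$ also appears in \cite[Proposition~4.3.3]{Co2}. What we add is this tensor product and the two-way test of Lemma~\ref{LemTest}, which together replace the machinery above.

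\subsection*{Organisation of the paper}
Section~\ref{SecPrel} collects standard facts. Section~\ref{SecTriples} treats the category of diagrams, first additively and then monoidally. Section~\ref{SecEnv} contains the proof of Theorem~A, followed by some variants.

\section{Preliminaries}\label{SecPrel}

Additive categories are taken to be essentially small and $k$-linear, functors between them $k$-linear, and tensor products $k$-bilinear. Monoidal functors are strong monoidal.

\subsection{Monoidal categories}

\subsubsection{}\label{Facts}
A left dual $A^*$ comes with $\ev_A:A^*\otimes A\to\unit$ and $\co_A:\unit\to A\otimes A^*$. We use the following basic facts, see \cite[\S2.10, \S4.2]{EGNO} and \cite[\S1.1]{CEOP}.
\begin{enumerate}
\item Monoidal functors preserve duals. A monoidal natural transformation between monoidal functors defined on a rigid category is invertible.
\item In a rigid category, $f:A\to B$ is zero if and only if its adjoint $\ev_B\circ(1\otimes f):B^*\otimes A\to\unit$ is zero.
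\item In a tensor category, $\otimes$ is exact in each variable, $(-)^*$ is an anti-equivalence, and $\unit$ is simple.
\end{enumerate}
In a tensor category, the adjoint of a non-zero morphism is thus an epimorphism onto $\unit$. It follows that tensor functors are faithful.

Part (2) of the next lemma is well known, see \cite[Proposition~3.1]{BK} or the proof of \cite[Lemma~5.2.3]{Co2}. We include the argument.

\begin{lemma}\label{LemExact}
Let $\bC$ be an abelian monoidal category in which $\otimes$ is exact in each variable.
\begin{enumerate}
\item For $f:A\to B$ and $g:A'\to B'$, we have $\im f\otimes\im g=\im(f\otimes g)$ and
\begin{align*}
\ker f\otimes\ker g&=\ker(f\otimes 1)\cap\ker(1\otimes g)\;\subset\; A\otimes A',\\
\coker f\otimes\coker g&=(B\otimes B')/\bigl(\im(f\otimes1)+\im(1\otimes g)\bigr).
\end{align*}
\item The objects having left and right duals are closed under kernels and cokernels, and hence under images.
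\end{enumerate}
\end{lemma}
\begin{proof}
The formula for images holds because $\otimes$ preserves epimorphisms and monomorphisms. On $\ker(f\otimes1)=\ker f\otimes A'$, the morphism $1\otimes g$ is the composite $\ker f\otimes A'\to\ker f\otimes B'\hookrightarrow A\otimes B'$, whose kernel is $\ker f\otimes\ker g$. The formula for cokernels is dual.

For (2), let $A$ and $B$ have left duals. Let $i:K\to A$ be the kernel of $f:A\to B$ and $q:A^*\to R$ the cokernel of $f^*$. We have
$$\ev_A(f^*\otimes i)=\ev_B(1\otimes fi)=0,\qquad (f\otimes q)\co_A=(1\otimes qf^*)\co_B=0.$$
By exactness there are $e:R\otimes K\to\unit$ and $c:\unit\to K\otimes R$ with $e(q\otimes1)=\ev_A(1\otimes i)$ and $(i\otimes1)c=(1\otimes q)\co_A$. The snake relations for $A$ now give
$$i\circ(1\otimes e)(c\otimes1)=i,\qquad (e\otimes1)(1\otimes c)\circ q=q.$$
Cancelling $i$ and $q$ shows that $R$ is a left dual of $K$. The other three cases follow by reversing the arrows, the tensor product, or both.
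\end{proof}

\subsection{Categories of fractions}

\subsubsection{}\label{Loc}
Let $W$ be a class of morphisms in a category $\bd$ which contains the identities. The localisation $Q:\bd\to\bd[W^{-1}]$ is the identity on objects. Functors on $\bd$ which invert $W$, and natural transformations between them, factor uniquely through $Q$. Treating one variable at a time, the same holds for functors of several variables. Hence, if $\bd$ is monoidal and $W\otimes W\subset W$, the tensor product and its constraints descend to $\bd[W^{-1}]$, and $Q$ is strict monoidal. Monoidal functors which invert $W$, and monoidal natural transformations between them, descend as well, see \cite{Da}.

\subsubsection{}\label{GZ}
We quote the following from \cite[I.3.1--3.4]{GZ}. Assume that $\bd$ has finite limits, that $H:\bd\to\bC$ preserves them, and that $W$ is the class of all morphisms inverted by $H$. Then each morphism in $\bd[W^{-1}]$ is a fraction $Q(f)Q(w)^{-1}$ with $w\in W$. The category $\bd[W^{-1}]$ has finite limits, and it is additive when $\bd$ is. Both $Q$ and the induced functor $\bar H:\bd[W^{-1}]\to\bC$ preserve finite limits, and $\bar H$ reflects isomorphisms. The dual statement holds for finite colimits.

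\begin{lemma}\label{LemFrac}
Let $\bd$ be an additive category with kernels and cokernels, and $H:\bd\to\bC$ a functor to an abelian category which preserves them. If $W$ is the class of morphisms inverted by $H$, then $\bd[W^{-1}]$ is $k$-linear abelian, and $\bar H$ is exact and faithful.
\end{lemma}
\begin{proof}
By \ref{GZ}, the category $\bd[W^{-1}]$ is additive and has kernels and cokernels, which $\bar H$ preserves. Scalars descend, being endomorphisms of the identity functor. For each $f$, the morphism $\coim f\to\im f$ is inverted by $\bar H$, so it is invertible. If $\bar Hf=0$, the same applies to the inclusion of $\ker f$, so $f=0$.
\end{proof}

\section{Triples and their homology}\label{SecTriples}

In this section $\ba$ is an additive category and $\theta:\ba\to\bC$ is a functor to an abelian category.

\subsection{Adelman's category}

\begin{definition}
A \textbf{triple} is a diagram $X=(X^-\xrightarrow{\alpha_X}X^0\xrightarrow{\beta_X}X^+)$ in $\ba$. A \textbf{map} $X\to Y$ of triples is a morphism $f:X^0\to Y^0$ for which there exist $f^\pm:X^\pm\to Y^\pm$ with
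$$f\alpha_X=\alpha_Yf^-,\qquad \beta_Yf=f^+\beta_X.$$
A map $f$ is \textbf{null} if $f=\alpha_Ys+t\beta_X$ for some $s:X^0\to Y^-$ and $t:X^+\to Y^0$. Null maps form an ideal, and $\Ad\ba$ is the additive category of triples and maps modulo this ideal. We view $\ba$ as a full subcategory via $A\mapsto(0\to A\to0)$.
\end{definition}

\subsubsection{}\label{DefH}
For a triple $X$, consider the subquotient
$$H_\theta X\;:=\;\im\bigl(\ker\theta\beta_X\to\coker\theta\alpha_X\bigr)\;=\;\ker\theta\beta_X\big/\bigl(\ker\theta\beta_X\cap\im\theta\alpha_X\bigr)$$
of $\theta X^0$. For a map $f:X\to Y$, the morphism $\theta f$ induces $H_\theta X\to H_\theta Y$, which is zero if $f$ is null. So $H_\theta:\Ad\ba\to\bC$ is a functor extending $\theta$. A natural transformation $\eta:\theta\Rightarrow\phi$ likewise induces $H_\eta:H_\theta\Rightarrow H_\phi$. For exact functors $F$ out of $\bC$ we have $FH_\theta\simeq H_{F\theta}$, naturally in $F$.

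\begin{lemma}[Adelman]\label{LemKer}
The category $\Ad\ba$ has kernels and cokernels, and $H_\theta$ preserves them.
\end{lemma}
\begin{proof}
Since $(\Ad\ba)^{\op}=\Ad(\ba^{\op})$ and the definition of $H_\theta$ is self-dual, it suffices to treat kernels. For a map $f:X\to Y$, let $K$ be the triple
$$X^-\oplus Y^-\xrightarrow{\left(\begin{smallmatrix}\alpha_X&0\\0&1\end{smallmatrix}\right)}X^0\oplus Y^-\xrightarrow{\left(\begin{smallmatrix}\beta_X&0\\f&-\alpha_Y\end{smallmatrix}\right)}X^+\oplus Y^0.$$
The projection $p=(1\;\;0)$ is a map $K\to X$, and $fp=\alpha_Y(0\;\;1)+(0\;\;1)\beta_K$ is null. If a map $g:Z\to X$ satisfies $fg=\alpha_Ys+t\beta_Z$, then $\binom gs$ is a map $Z\to K$ lifting $g$, because
$$\binom gs\alpha_Z=\alpha_K\binom{g^-}{s\alpha_Z},\qquad \beta_K\binom gs=\binom{g^+}{t}\beta_Z.$$
Moreover $p$ is a monomorphism: a map $\binom gh:Z\to K$ with $g=\alpha_Xs+t\beta_Z$ equals $\alpha_K\binom sh+\binom t0\beta_Z$. Hence $p$ is a kernel of $f$.

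We compute $H_\theta K$ with elements, as one may in an abelian category, and omit $\theta$ from the morphisms. It consists of the pairs $(x,y)$ with $\beta_Xx=0$ and $fx=\alpha_Yy$, modulo those with $x\in\im\alpha_X$. So $H_\theta p$ is injective, and its image consists of the classes of those $x\in\ker\beta_X$ with $fx\in\im\alpha_Y$. This is $\ker H_\theta f$.
\end{proof}

\subsection{The tensor product of triples}

\subsubsection{}\label{DefTensor}
Assume that $\ba$ is monoidal. Define $X\otimes Y$ to be the triple
$$\begin{matrix}X^-\otimes Y^0\\\oplus\\X^0\otimes Y^-\end{matrix}
\;\xrightarrow{(\alpha_X\otimes1\;\;\;1\otimes\alpha_Y)}\;X^0\otimes Y^0\;
\xrightarrow{\binom{\beta_X\otimes1}{1\otimes\beta_Y}}\;
\begin{matrix}X^+\otimes Y^0\\\oplus\\X^0\otimes Y^+\end{matrix}\;.$$
For maps $f$ and $g$, their tensor product in $\ba$ is a map, with $(f\otimes g)^\pm=(f^\pm\otimes g)\oplus(f\otimes g^\pm)$. If $f=\alpha s+t\beta$ is null, then so is
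$$f\otimes g=(\alpha\otimes1)(s\otimes g)+(t\otimes g)(\beta\otimes1),$$
and similarly if $g$ is null. The associativity and unit constraints of $\ba$ on the middle terms extend to isomorphisms of diagrams, so they are invertible maps. Their naturality and coherence are equations between middle terms, and these hold in $\ba$. Thus $\Ad\ba$ is a monoidal category with $\ba$ as a monoidal subcategory.

\begin{lemma}\label{LemKun}
Assume that $\bC$ is monoidal with exact tensor product and that $\theta$ is monoidal. Then $H_\theta$ is a monoidal extension of $\theta$. The transformations $H_\eta$ and $FH_\theta\simeq H_{F\theta}$ of \ref{DefH} are monoidal, for $\eta$ monoidal and $F$ an exact monoidal functor between such categories.
\end{lemma}
\begin{proof}
Identify $\theta(X^0\otimes Y^0)$ with $\theta X^0\otimes\theta Y^0$. By Lemma~\ref{LemExact}(1), the morphism whose image defines $H_\theta(X\otimes Y)$ is
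$$\ker\theta\beta_X\otimes\ker\theta\beta_Y\;\to\;\coker\theta\alpha_X\otimes\coker\theta\alpha_Y,$$
and its image is $H_\theta X\otimes H_\theta Y$. So the monoidal structure of $\theta$ induces an isomorphism of subquotients $H_\theta X\otimes H_\theta Y\to H_\theta(X\otimes Y)$. Each naturality or coherence diagram to be checked is induced on subquotients by the corresponding diagram for the middle terms, and therefore commutes.
\end{proof}

\section{Local abelian envelopes}\label{SecEnv}

From now on $\ba$ is a rigid monoidal category over $k$, and $\theta,\phi$ denote monoidal functors from $\ba$ to tensor categories, possibly with different targets.

\subsection{Homological kernels}

\subsubsection{}\label{Gamma}
A morphism $(C,d)\to\unit$ in $K^b\ba$ is represented by some $u:C^0\to\unit$ with $ud^{-1}=0$. It lies in $\gamma_\theta$ if and only if $\theta u$ vanishes on $\ker\theta d^0$. Isomorphic functors have the same homological kernel, and $\gamma_{F\theta}=\gamma_\theta$ for every tensor functor $F$, since $F$ is exact and faithful. Let $\cN_\theta$ be the class of triples $X$ with $H_\theta X=0$.

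\begin{lemma}\label{LemTest}
\leavevmode
\begin{enumerate}
\item For each triple $X$ there is a morphism $u:C\to\unit$ in $K^b\ba$ such that, for all $\theta$,
$$X\in\cN_\theta\iff u\in\gamma_\theta.$$
\item For each morphism $u:C\to\unit$ in $K^b\ba$ there is a triple $Y$ such that, for all $\theta$,
$$Y\in\cN_\theta\iff u\notin\gamma_\theta.$$
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $C$ be the complex
$$(X^0)^*\otimes X^0\;\xrightarrow{\binom{\alpha_X^*\otimes1}{1\otimes\beta_X}}\;\bigl((X^-)^*\otimes X^0\bigr)\oplus\bigl((X^0)^*\otimes X^+\bigr)$$
in degrees $0$ and $1$, and let $u=\ev_{X^0}$. Write $i:K\to\theta X^0$ for the kernel of $\theta\beta_X$ and $q:\theta X^0\to R$ for the cokernel of $\theta\alpha_X$. Then $q^*$ is the kernel of $(\theta\alpha_X)^*$, so $q^*\otimes i$ is the kernel of $\theta d^0$ by Lemma~\ref{LemExact}(1). The restriction of $\theta u$ to this kernel is
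$$\ev_{\theta X^0}\circ(q^*\otimes i)\;=\;\ev_R\circ(1\otimes qi).$$
By \ref{Facts}(2) it vanishes if and only if $qi=0$, that is, if and only if $H_\theta X=0$.

For (2), take
$$Y\;=\;\Bigl(C^0\xrightarrow{\binom{u}{d^0}}\unit\oplus C^1\xrightarrow{(0\;\;1)}C^1\Bigr).$$
Here $\ker\theta\beta_Y$ is the summand $\unit$, which meets $\im\theta\alpha_Y$ in the subobject $I=(\theta u)(\ker\theta d^0)$. So $H_\theta Y=\unit/I$. As $\unit$ is simple, this is zero if and only if $I\ne0$.
\end{proof}

\begin{prop}\label{PropKey}
If $\gamma_\theta\subset\gamma_\phi$, then $\gamma_\theta=\gamma_\phi$ and $\cN_\theta=\cN_\phi$, and the functors $H_\theta$ and $H_\phi$ invert the same morphisms.
\end{prop}
\begin{proof}
The two parts of Lemma~\ref{LemTest} give the two implications
$$\gamma_\theta\subset\gamma_\phi\quad\Longrightarrow\quad\cN_\theta\subset\cN_\phi\quad\Longrightarrow\quad\gamma_\phi\subset\gamma_\theta.$$
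The first, with $\theta$ and $\phi$ exchanged, then gives $\cN_\phi\subset\cN_\theta$. By Lemma~\ref{LemKer}, the functor $H_\theta$ inverts a morphism precisely when its kernel and cokernel lie in $\cN_\theta$.
\end{proof}

The fullness of $\Tens\subset\RMon$, which is \cite[Theorem~2.4.1]{CEOP}, is a special case.

\begin{corollary}\label{CorFull}
A faithful monoidal functor $F:\bT\to\bT'$ between tensor categories is exact.
\end{corollary}
\begin{proof}
Take $\ba=\bT$. Let $u:C\to\unit$ lie in $\gamma_F$, and let $i$ be the kernel of $d^0$ in $\bT$. Since $Fi$ factors through $\ker Fd^0$, we have $F(ui)=0$, so $ui=0$. Thus $\gamma_F\subset\gamma_{\id}$, and $\cN_F=\cN_{\id}$ by Proposition~\ref{PropKey}. An exact sequence $X^-\to X^0\to X^+$ is a triple in $\cN_{\id}$, so $F$ sends it to a complex with zero homology.
\end{proof}

\subsection{The universal categories}

For $\gamma\in\Gamma$, let $\RMon_\gamma(\ba,\bT)\subset\RMon(\ba,U\bT)$ be the full subcategory of functors with homological kernel $\gamma$. By Proposition~\ref{PropKey}, the class of morphisms inverted by $H_\theta$ is the same for all $\theta$ with $\gamma_\theta=\gamma$. Call it $W_\gamma$, and set
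$$\iota_\gamma:\;\ba\hookrightarrow\Ad\ba\xrightarrow{Q}(\Ad\ba)[W_\gamma^{-1}]=:\bT_\gamma.$$

\begin{theorem}\label{ThmUni}
Let $\gamma\in\Gamma$.
\begin{enumerate}
\item The category $\bT_\gamma$ is a tensor category over $k$, and $\iota_\gamma\in\RMon_\gamma(\ba,\bT_\gamma)$.
\item For every tensor category $\bT$ over $k$, we have an equivalence
$$-\circ\iota_\gamma:\;\Tens(\bT_\gamma,\bT)\;\xrightarrow{\sim}\;\RMon_\gamma(\ba,\bT).$$
\end{enumerate}
\end{theorem}
\begin{proof}
Write $\iota=\iota_\gamma$, and let $\theta$ be any faithful monoidal functor with $\gamma_\theta=\gamma$. At least one exists, as $\gamma\in\Gamma$. Since $H_\theta$ is monoidal, we have $W_\gamma\otimes W_\gamma\subset W_\gamma$. By \ref{Loc} and Lemmas~\ref{LemFrac} and~\ref{LemKer}, the category $\bT_\gamma$ is abelian and monoidal, and
$$H_\theta=\bar\theta\circ Q$$
for a faithful exact monoidal functor $\bar\theta$. A faithful exact functor reflects equalities of morphisms and exactness of sequences. Hence the tensor product of $\bT_\gamma$ is $k$-bilinear and exact, and $\End(\unit)=k$ in $\bT_\gamma$.

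We claim that there is a monoidal isomorphism
\begin{equation}\label{EqQH}
Q\;\simeq\;H_\iota.
\end{equation}
For a triple $X$, put $X'=(0\to X^0\to X^+)$ and $X''=(X^-\to X^0\to0)$. The identity of $X^0$ gives maps $X'\to X^0\to X''$ and $X'\to X\to X''$ with the same composite. In $\bT_\gamma$, the sequences
$$0\to QX'\to\iota X^0\xrightarrow{\iota\beta_X}\iota X^+,\qquad \iota X^-\xrightarrow{\iota\alpha_X}\iota X^0\to QX''\to0$$
are exact, and $QX'\to QX\to QX''$ is an epimorphism followed by a monomorphism. Indeed, after applying $\bar\theta$ these statements are the definition of $H_\theta$. Thus the span $X^0\leftarrow X'\to X$ identifies $QX$ with the subquotient $H_\iota X$ of $\iota X^0$. This span is compatible with maps of triples, and with tensor products because $(X\otimes Y)'=X'\otimes Y'$. This proves \eqref{EqQH}.

Every object of $\bT_\gamma$ is of the form $QX\simeq\im(\ker\iota\beta_X\to\coker\iota\alpha_X)$. The objects $\iota A$ have left and right duals, so $\bT_\gamma$ is rigid by Lemma~\ref{LemExact}(2). Finally, $\bar\theta\iota\simeq\theta$ shows that $\iota$ is faithful and, by \ref{Gamma}, that $\gamma_\iota=\gamma$. This proves (1).

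The functor in (2) takes values in $\RMon_\gamma(\ba,\bT)$ by \ref{Gamma}. In the other direction, $\theta\mapsto\bar\theta$ is a functor by Lemma~\ref{LemKun} and \ref{Loc}, and $\bar\theta\iota\simeq\theta$ naturally in $\theta$. For a tensor functor $F:\bT_\gamma\to\bT$, equation \eqref{EqQH} and Lemma~\ref{LemKun} give monoidal isomorphisms
$$FQ\;\simeq\;FH_\iota\;\simeq\;H_{F\iota}\;=\;\overline{F\iota}\circ Q,$$
natural in $F$. By \ref{Loc} they descend to $F\simeq\overline{F\iota}$. The two functors are therefore quasi-inverse.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Since $K^b\ba$ is essentially small, $\Gamma$ is a set. By \ref{Facts}(1), the category $\RMon(\ba,U\bT)$ is a groupoid. By \ref{Gamma}, it is therefore the coproduct of the categories $\RMon_\gamma(\ba,\bT)$, and tensor functors respect this decomposition. The equivalences of Theorem~\ref{ThmUni}(2) are given by precomposition, so they are 2-natural in $\bT$. This proves (1) and (2), except for incomparability, which is Proposition~\ref{PropKey}.

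If $\Gamma=\{\gamma\}$, then $\iota_\gamma$ is a weak abelian envelope by (1). Conversely, if $\theta$ is a weak abelian envelope, then every faithful monoidal functor from $\ba$ to a tensor category is isomorphic to $F\theta$ for a tensor functor $F$, so $\Gamma=\{\gamma_\theta\}$. This is (3). Part (4) follows from (1) and Corollary~\ref{CorFull}.
\end{proof}

\subsection{Variants}
The following complements from \cite[\S5]{Co2} are not part of Theorem~A, but they also come out of the construction.

\begin{remark}
If $\ba$ is braided or symmetric, the braiding on middle terms is a map of triples, and $H_\theta$ is braided when $\theta$ is. The proof then gives the braided and symmetric versions of Theorem~A.

One may also allow tensor categories over extensions $K/k$ as targets. The only change is that $\End(\unit)$ in $\bT_\gamma$ becomes a $k$-subalgebra $L\subset K$. It is a field because $\bar\theta$ reflects isomorphisms, and $\otimes$ is $L$-bilinear because $\bar\theta$ is faithful.
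\end{remark}

\begin{remark}
The triples with $X^-=0$ form a full subcategory $\bn\subset\Ad\ba$, which is the site $\mathsf{Noy}\,\ba$ of \cite{Co2}. Call a morphism $p$ in $\bn$ a cover if $Qp$ is an epimorphism. By \cite[Theorem~1.2]{Lo}, the functor $Q$ identifies the ind-completion of $\bT_\gamma$ with a category of additive sheaves on $\bn$ as soon as the following hold:
\begin{enumerate}
\item every object of $\bT_\gamma$ is a quotient of an object of $Q(\bn)$;
\item for $c:QX\to QY$ with $X,Y\in\bn$, there is a cover $p$ such that $c\circ Qp$ comes from $\bn$;
\item for $f:X\to Y$ in $\bn$ with $Qf=0$, there is a cover $p$ with $fp=0$.
\end{enumerate}
The epimorphisms $QZ'\to QZ$ give (1). For the other two, let $p$ be the composite $Z'\to Z\xrightarrow{w}X$, where $w\in W_\gamma$ is a denominator of $c$ in (2) and the kernel of $f$ in (3).
\end{remark}

\medskip
\noindent\emph{Correction.} The displayed formula for $H_\theta X$ in the Introduction is misprinted. It should read $H_\theta X=\im(\ker\theta\beta\to\coker\theta\alpha)$, as in \ref{DefH}, which is the definition used in all proofs.

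\end{document}
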